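\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\s}{\vec{\sigma}}

\title{GHZ states and the largest violation of all two-setting
Bell inequalities in the relativistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this Letter we find the largest violation that $N$ relativistic
spin-$\frac12$ particles can give of any Bell inequality with two
settings per particle, including inequalities with marginal terms.
For arbitrary momenta and arbitrary fixed settings we obtain it in
closed form. The Mermin--Klyshko inequality reaches it, and if the two
observables of each particle do not commute, only GHZ states do. For
wave packets with a momentum-independent spin state the observables
become unsharp. We show that GHZ states are then optimal within a
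factor $\pi/2$, and exactly optimal for orthogonal observables of
equal visibility. In particular, two noisy Pauli measurements can give
$N$-particle nonlocality if and only if their visibility exceeds
$2^{-(N-1)/2N}$.
\end{abstract}

\section{Introduction}

The motion of the particles affects the outcome of a Bell experiment.
Czachor \cite{cz} built a spin observable from the relativistic
center-of-mass operator and found that the CHSH value of the singlet
depends on the velocity. Moradi \cite{mo} combined this observable
with the eigenvalue method of Landau and Kar \cite{la,kar}. For
coplanar momenta and settings he computed the largest eigenvalue of
the CHSH operator and of the three-particle Mermin operator, and he
compared it with the expectation value on a maximally entangled state.

Werner and Wolf \cite{ww1,ww2} and Scarani and Gisin \cite{sg}
treated $N$ qubits. They computed the square of the Mermin--Klyshko
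(MK) operator \cite{mk}, see also \cite{ce}, and showed that GHZ
states diagonalize every two-setting Bell operator made of
$N$-particle correlations alone. The symmetry behind this is lost
when the inequality contains marginal terms, that is, correlations of
fewer than $N$ particles. Kaniewski \cite{ka} proved commutator bounds
and rigidity for the MK inequality. For general inequalities Loubenets
\cite{lo} proved the bound $2^{(N-1)/2}$. It is attained by
anticommuting observables, but it does not depend on the observables
and so cannot describe the effect of a boost.

Pl\'avala, G\"uhne and Quintino \cite{pgq} showed that incompatible
qubit measurements always give nonlocality for some number of
particles. They asked which states and how many particles are needed.
For two noisy Pauli measurements they found the critical visibility
$2^{-1/4}$ for $N=2$, and about $0.7938$ for $N=3$ by going through
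the list of all tight inequalities.

Here we optimize over all states and all inequalities at once, for
every $N$ and for given observables. If the two relativistic spin
observables of particle $j$ make an angle $\theta_j$, the largest
ratio of quantum value to local bound turns out to be
\begin{equation}\label{Lam}
\Lambda=\Big[\tfrac12\prod_{j=1}^N(1+s_j)
+\tfrac12\prod_{j=1}^N(1-s_j)\Big]^{1/2},\qquad s_j=\sin\theta_j .
\end{equation}
That the MK operator has this norm follows from \cite{ww1,sg}. What we
add is that no other inequality does better, and that no state other
than a GHZ state reaches this value with any inequality. The same
method gives the critical visibility of \cite{pgq} for every $N$. It
writes an $N$-particle Bell operator as an average of operators in
which only one particle is nonclassical.

In section 2 we define the Bell operators and treat two qubits. In
section 3 we bound the eigenvalues for $N$ qubits, evaluate the bound
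on the GHZ state and prove uniqueness. Section 4 deals with wave
packets, and section 5 contains the conclusions.

\section{Two qubit system}

For a particle with velocity $\vec\beta=\beta\vec e$ and Lorentz
factor $\gamma$, the normalized spin observable along the unit vector
$\vec a$ is \cite{cz}
\begin{equation}\label{spin}
A=\vec n\cdot\s,\qquad \vec n=\frac{D\vec a}{|D\vec a|},\qquad
D\vec a=\vec a_\parallel+\gamma^{-1}\vec a_\perp ,
\end{equation}
where $\parallel$ and $\perp$ refer to $\vec e$. We write
$\s=(X,Y,Z)$. Let $\theta\in[0,\pi]$ be the angle between the vectors
$\vec n,\vec n'$ that belong to two settings $\vec a,\vec a'$, and put
$\vec c=\vec a\times\vec a'$. Since
$D\vec a\times D\vec a'=\gamma^{-2}\vec c_\parallel
+\gamma^{-1}\vec c_\perp$, we have
\begin{equation}\label{s}
s^2=\sin^2\theta=
\frac{(1-\beta^2)\,[\,|\vec c|^2-(\vec\beta\cdot\vec c)^2]}
{(1-|\vec\beta\times\vec a|^2)(1-|\vec\beta\times\vec a'|^2)} .
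\end{equation}

We give the next definitions for any $N$. A deterministic local
strategy assigns outcomes $\alpha_j,\alpha_j'=\pm1$ to particle $j$.
We record them in the triple
\begin{equation}\label{xi}
\xi_j=(\xi_{j0},\xi_{j1},\xi_{j2})
=\Big(1,\frac{\alpha_j+\alpha'_j}2,\frac{\alpha_j-\alpha'_j}2\Big)
\in\{(1,\pm1,0),(1,0,\pm1)\}.
\end{equation}
A Bell polynomial is a real multilinear form
$f=\sum_{k\in\{0,1,2\}^N}c_k\prod_j\xi_{jk_j}$. We call it normalized
if $|f|\le1$ on all $4^N$ strategies. After adding a constant and
rescaling, every Bell inequality with two settings and two outcomes
per particle reads $\langle f\rangle\le1$ with a normalized $f$. For
triples $T_j=(T_{j0},T_{j1},T_{j2})$ of $2\times2$ matrices we set
\[
f(T_1,\dots,T_N)=\sum_kc_k\,T_{1k_1}\otimes\dots\otimes T_{Nk_N}.
\]
The Bell operator $\B_f$ is obtained with
$T_j=(I,\frac{A_j+A_j'}2,\frac{A_j-A_j'}2)$. The largest violation
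for the given observables is
\begin{equation}\label{V}
V=\max_{f\ \rm normalized}\ \max_\rho\ |{\rm tr}\,\rho\B_f|
=\max_{f\ \rm normalized}\|\B_f\| .
\end{equation}
Thus $V\ge1$, and $V=1$ exactly when the statistics of every state
have a local hidden variable model. From now on $f$ is normalized. We
choose the spin axes of each particle so that
\begin{equation}\label{T}
T_j=T(\delta_j),\qquad T(t)=(I,\ \cos t\;X,\ \sin t\;Y),\qquad
\delta_j=\theta_j/2 .
\end{equation}

Call a triple \emph{classical} if it equals $U(I,Z,0)U'$ or
$U(I,0,Z)U'$, where the unitaries $U,U'$ multiply each entry. Examples
are $(\pm I,\vec n\cdot\s,0)$ and $(\pm I,0,\vec n\cdot\s)$ for unit
$\vec n$. Suppose that some sites carry classical triples. Then, up to
unitaries on the left and on the right, $f(T_1,\dots,T_N)$ is block
diagonal. Each block is a normalized polynomial evaluated on the
triples of the remaining sites, because it arises by fixing the
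variables (\ref{xi}) at the classical sites.

For one site, normalization means
$|c_0|+\max(|c_1|,|c_2|)\le1$. For real vectors $\vec u,\vec v$ the
norm of $c_0I+(c_1\vec u+c_2\vec v)\cdot\s$ is
$|c_0|+|c_1\vec u+c_2\vec v|$, and the last term is at most
$\max(|c_1|,|c_2|)\max_\pm|\vec u\pm\vec v|$. Hence, if one triple is
$U(I,\vec u\cdot\s,\vec v\cdot\s)U'$ and all others are classical,
\begin{equation}\label{one}
\|f(T_1,\dots,T_N)\|\le\max\{1,\ |\vec u+\vec v|,\ |\vec u-\vec v|\}.
\end{equation}
By multilinearity this also holds if the other triples are convex
combinations of classical ones.

Now take $N=2$. Let $h$ be one of the eight CHSH polynomials, scaled
to take the values $\pm1$ on the sixteen strategies. Its operator
satisfies \cite{la,kar}
\begin{equation}\label{chsh}
\B_h^2=I\pm s_1s_2\,Z\otimes Z ,
\end{equation}
with a sign that depends on $h$. To compare with other polynomials we
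use a theorem of Bierhorst \cite{bi}: every nonlocal no-signalling
distribution of two parties with two settings and two outcomes is
$\mathcal P=q\mathcal R+(1-q)\mathcal L$ with $q>0$. Here $\mathcal R$
is a Popescu--Rohrlich box, $h(\mathcal R)=2$ for the associated CHSH
polynomial, and $\mathcal L$ is local with $h(\mathcal L)=1$.

Let $\mathcal L_\pm$ be the uniform mixture of the eight strategies
with $h=\pm1$. Its marginals vanish and its correlations are
$\pm\frac12$ times those of $\mathcal R$, so
$\mathcal R=\frac32\mathcal L_+-\frac12\mathcal L_-$. Thus
$|f(\mathcal R)|\le2$, with equality only for $f=\pm h$. It follows
that $|f(\mathcal P)|\le1+q=h(\mathcal P)$, again with equality only
for $f=\pm h$. With (\ref{chsh}) we obtain
\begin{equation}\label{two}
\|\B_f\|\le\sqrt{1+s_1s_2}.
\end{equation}
If $s_1s_2>0$, only CHSH polynomials give equality. In that case
\emph{every nonzero $\chi$ with
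$\|\B_f\chi\|=\sqrt{1+s_1s_2}\,\|\chi\|$ is an eigenvector of
$Z\otimes Z$}, by (\ref{chsh}).

\section{$N$ qubit system}

The argument above depends on knowing all Bell inequalities for two
parties. For general $N$ we use a coupling of subsets instead.

Let $x_j,y_j>0$ for $j=1,\dots,n$. For $S\subseteq\{1,\dots,n\}$ put
$w_S=\prod_{j\in S}y_j\prod_{j\notin S}x_j$. Let $E$ and $O$ be the
sums of $w_S$ over the sets of even and of odd size, so that
\begin{equation}\label{EO}
E\pm O=\prod_j(x_j\pm y_j).
\end{equation}
Call $(S,S')$ an \emph{edge} if $|S|$ is even and $S'$ differs from
$S$ in exactly one element. We claim that \emph{there is a probability
distribution $\pi(S,S')$, positive on every edge and zero elsewhere,
whose marginals are $w_S/E$ on the even sets and $w_{S'}/O$ on the odd
sets.}

For $n=1$ the only edge is $(\emptyset,\{1\})$. For the inductive step
denote the sums for $n-1$ sites by $E_-,O_-$. Put $n$ into $S$ with
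probability $y_nO_-/E$, and independently put $n$ into $S'$ with
probability $y_nE_-/O$. These are the probabilities prescribed by the
two marginals. Given these decisions, each of $S\setminus\{n\}$ and
$S'\setminus\{n\}$ must follow the even or the odd law on $n-1$ sites,
according to the parity now required of it. If the decisions agree,
the required parities are opposite, and we draw the two sets from the
coupling for $n-1$ sites. If they disagree, the parities and hence the
laws coincide, and we draw one set and use it for both. In each case
$(S,S')$ is an edge. All four pairs of decisions have positive
probability, so every edge occurs. This proves the claim.

Suppose now that $T_j=x_jP_j+y_jQ_j$ for some triples $P_j,Q_j$. Let
$F_S$ be $f$ evaluated with $Q_j$ at the sites in $S$ and $P_j$ at the
others. Then
\begin{equation}\label{avg}
f(T_1,\dots,T_N)=\sum_Sw_SF_S
=\sum_{S,S'}\pi(S,S')\,\big(E\,F_S+O\,F_{S'}\big).
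\end{equation}
If $S$ and $S'$ differ at $k$, the bracket is $f$ evaluated with
\begin{equation}\label{edge}
EP_k+OQ_k\qquad\text{or}\qquad OP_k+EQ_k
\end{equation}
at site $k$, and with $P_j$ or $Q_j$ at every other site. The same
expansion can be made on a subset of the sites while the other triples
are kept fixed.

We apply this with $x_j=\cos\delta_j$, $y_j=\sin\delta_j$ and
\begin{equation}\label{PQ}
P_j=(e^{-i\delta_jZ},\,X,\,0),\qquad
Q_j=(iZe^{-i\delta_jZ},\,0,\,Y).
\end{equation}
The phases play the role of the products of spectral projectors in the
quasi-probability model of \cite{lo}. The unitary $W(t)=e^{itZ/2}$
satisfies $WXW=X$ and $WYW=Y$. Therefore, for all $t$,
\begin{equation}\label{rot}
\cos t\,P_j+\sin t\,Q_j=W(t-\delta_j)\,T(t)\,W(t-\delta_j).
\end{equation}
The choice $t=\delta_j$ gives $T_j=x_jP_j+y_jQ_j$. The choices $t=0$
and $t=\pi/2$ show that $P_j$ and $Q_j$ are classical. Each triple
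(\ref{edge}) is $\sqrt{E^2+O^2}$ times a triple of the form
(\ref{rot}), and for $T(t)$ the right side of (\ref{one}) equals $1$.
So every bracket in (\ref{avg}) has norm at most $\sqrt{E^2+O^2}$.
Using (\ref{EO}) and $(x_j\pm y_j)^2=1\pm s_j$ we arrive at
\begin{equation}\label{upper}
\|\B_f\|\le\sqrt{E^2+O^2}=\Lambda .
\end{equation}
The cases in which some $x_j$ or $y_j$ vanishes follow by continuity.

Next we evaluate the MK polynomial on a GHZ state. In our variables it
is
\[
M=({\rm Re}+{\rm Im})\prod_j(\xi_{j1}+i\xi_{j2})
=\sum_S(-1)^{\lfloor|S|/2\rfloor}
\prod_{j\in S}\xi_{j2}\prod_{j\notin S}\xi_{j1}.
\]
It is normalized, because exactly one term is nonzero on each
strategy. From $X\ket0=\ket1$ and $Y\ket0=i\ket1$ we get
$\B_M\ket{0\dots0}=(E+iO)\ket{1\dots1}$ and
$\B_M\ket{1\dots1}=(E-iO)\ket{0\dots0}$. Hence
\begin{equation}\label{ghz}
\ket{GHZ_\phi}=\frac{\ket{0\dots0}+e^{i\phi}\ket{1\dots1}}{\sqrt2}
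\end{equation}
with $e^{i\phi}=(E+iO)/\Lambda$ has eigenvalue $\Lambda$. This gives
our first result. \emph{For every $N$, all momenta and all settings,}
\begin{equation}\label{main}
V=\Lambda,
\end{equation}
\emph{with $\Lambda$ given by (\ref{Lam}) and (\ref{s}). The MK
inequality and a GHZ state attain this value.}

We now show uniqueness. \emph{Let $N\ge2$ and all $s_j>0$. If
$|{\rm tr}\,\rho\B_f|=\Lambda$ for some normalized $f$, then $\rho$ is
a pure state $(\ket z+e^{i\phi}\ket{\bar z})/\sqrt2$, where $z$ and
$\bar z$ are complementary bit strings.}

Let $\psi$ be a unit eigenvector of $\B_f$ with eigenvalue
$\pm\Lambda$. Make the expansion (\ref{avg}) on the sites $2,\dots,N$
only. Denote the sums by $E',O'$, and put
$\Lambda'^2=E'^2+O'^2$ and $s'=2E'O'/\Lambda'^2>0$. Then
$\B_f=\Lambda'\sum\pi(S,S')C_{SS'}$. The operator $C_{SS'}$ has $T_1$
at site $1$, a triple (\ref{rot}) with $\sin2t=s'$ at one further
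site, and classical triples elsewhere. The block decomposition and
(\ref{two}) give
\[
\|C_{SS'}\|\le\sqrt{1+s_1s'}=\Lambda/\Lambda' ,
\]
where the equality follows from
$2\Lambda^2=(1+s_1)(E'+O')^2+(1-s_1)(E'-O')^2$. Since
$\|\B_f\psi\|=\Lambda$ and $\pi$ is positive on all edges, we must
have $\|C_{SS'}\psi\|=\sqrt{1+s_1s'}$ on every edge.

Fix $k\ge2$ and take the edge $(\emptyset,\{k\})$. Each site
$j\ne1,k$ then carries $P_j=e^{-i\delta_jZ}(I,A_j',0)$, so the blocks
are labelled by the products $e$ of eigenvectors of these $A_j'$. Let
$\chi_e=\langle e|\psi\rangle$, a vector of the qubits $1$ and $k$.
We have
\[
\|C_{\emptyset\{k\}}\psi\|^2
=\sum_e\|f_e(T_1,T(t))\,W\chi_e\|^2,\qquad \sum_e\|\chi_e\|^2=1,
\]
with normalized two-site polynomials $f_e$ and $W=W(t-\delta_k)$
acting on qubit $k$. So every nonzero $W\chi_e$ saturates (\ref{two})
and is an eigenvector of $Z_1Z_k$. The same holds for $\chi_e$,
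because $W$ commutes with $Z_k$.

At any site we may replace $Z$ by $-Z$ in (\ref{PQ}) and in $W$.
Equation (\ref{rot}) stays valid, and $P_j$ becomes
$e^{i\delta_jZ}(I,A_j,0)$. The conclusion about $\chi_e$ therefore
holds whenever each factor of $e$ is an eigenvector of either $A_j$ or
$A_j'$.

Suppose that both vectors $\psi_\pm=\frac12(I\pm Z_1Z_k)\psi$ were
nonzero. As $s_j>0$, the four eigenvectors at site $j$ are pairwise
linearly independent. At most one of them has zero partial inner
product with a given nonzero vector. We can thus choose the factors of
$e$ one after another so that both $\langle e|\psi_+\rangle$ and
$\langle e|\psi_-\rangle$ are nonzero. Then $\chi_e$ is not an
eigenvector of $Z_1Z_k$, a contradiction. So $\psi$ is an eigenvector
of every $Z_1Z_k$, which means $\psi=\mu\ket z+\nu\ket{\bar z}$.

On such a state all marginal terms have zero expectation, and
\[
\langle\B_f\rangle=c_{0\dots0}+2\,{\rm Re}(\bar\mu\nu b),\qquad
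b=\langle z|\B_f\ket{\bar z}.
\]
The constant is the mean of $f$ over all strategies, so
$|c_{0\dots0}|\le1<\Lambda$ and $b\neq0$. Equal moduli and a suitable
phase give the absolute value $|c_{0\dots0}|+|b|$, which cannot exceed
$\Lambda$. Hence $2|\mu\nu|=1$. Two independent vectors of this form
have a linear combination that is not of this form, so the eigenspace
is one dimensional. The state $\rho$ is supported on it, and the proof
is complete.

The bound is not tied to qubits. By Jordan's lemma two $\pm1$-valued
observables in finite dimension split into common blocks of size at
most two. Also $\Lambda^2=\sum_{|S|\,\rm even}\prod_{j\in S}s_j$ is
nondecreasing in each $s_j$. So (\ref{upper}) holds in any finite
dimension with $s_j=\frac12\|[A_j,A_j']\|$.

For the two-particle configuration of \cite{mo}, equation (\ref{s})
gives $s_1=2\sqrt{1-\beta^2}/(2-\beta^2)$ and $s_2=1$. For three
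momenta at angles $2\pi/3$ it gives $s_1=1$ and
$s_2=s_3=4\sqrt{1-\beta^2}/\sqrt{(4-\beta^2)(4-3\beta^2)}$. Then
$2\Lambda$ reproduces equations (12) and (25) of \cite{mo}, where the
local bound is $2$. Those values are therefore optimal among all
inequalities.

We can also choose the settings before the directions of motion are
known. For $\vec a\perp\vec a'$ put
$p=|(\vec e\cdot\vec a)(\vec e\cdot\vec a')|\le\frac12$. The
Cauchy--Schwarz inequality gives
$|D\vec a||D\vec a'|\ge1-\beta^2+\beta^2p$, while
$|D\vec a\cdot D\vec a'|=\beta^2p$. Hence
$|\cos\theta|\le\beta^2/(2-\beta^2)$, which is Wielandt's inequality,
and $s\ge2\gamma/(\gamma^2+1)$. Conversely, for any settings we may
reverse $\vec a'$ so that their angle is at most $\pi/2$. Motion along
the bisector then gives $\tan(\theta/2)\le1/\gamma$, that is
$s\le2\gamma/(\gamma^2+1)$. Therefore
\begin{equation}\label{minimax}
\max_{\rm settings}\ \min_{\rm directions}V^2=
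\frac{\prod_j(\gamma_j+1)^2+\prod_j(\gamma_j-1)^2}
{2\prod_j(\gamma_j^2+1)} .
\end{equation}
At rest this is $2^{N-1}$. For fixed $N\ge2$ it exceeds $1$ at all
finite $\gamma_j$ and tends to $1$ in the ultrarelativistic limit.

\section{Wave packets}

The observables (\ref{spin}) commute with the momenta. Consider all
states with a given joint momentum distribution $\mu$, with the spin
state allowed to depend on the momenta. The bound (\ref{upper}) holds
at each momentum, and the optimal polynomial $M$ is the same at all of
them. So the largest violation is exactly $\int\Lambda\,d\mu$, and a
momentum-dependent GHZ state attains it.

Now let the spin state be independent of the momenta, and let the
momenta be independent with distributions $\mu_j$. The spins are then
measured with the unsharp observables $A_j=\vec m_j\cdot\s$ and
$A_j'=\vec m_j'\cdot\s$, where $\vec m_j=\int\vec n_j\,d\mu_j$ and
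likewise for $\vec m_j'$. What follows holds for any vectors of length
at most one, with $V$ still defined by (\ref{V}). Put
\[
\vec u_j=\tfrac12(\vec m_j+\vec m_j'),\qquad
\vec v_j=\tfrac12(\vec m_j-\vec m_j'),\qquad
\kappa_j=|\vec u_j|+|\vec v_j| .
\]
The two observables are jointly measurable if and only if
$\kappa_j\le1$ \cite{bu}. In that case
$T_j=(I,\vec u_j\cdot\s,\vec v_j\cdot\s)$ is a convex combination of
classical triples:
\[
T_j=|\vec u_j|\,(I,\hat u_j\cdot\s,0)+|\vec v_j|\,(I,0,\hat v_j\cdot\s)
+(1-\kappa_j)(I,0,0).
\]
Here hats denote unit vectors, and $(I,0,0)$ is the mean of
$(I,\pm Z,0)$. Let $J$ be the set of sites with $\kappa_j>1$. If $J$
is empty, $V=1$. Otherwise define
\[
K=\prod_{j\in J}\kappa_j,\qquad
r=\max_{j\in J}\frac{\max(|\vec m_j|,|\vec m_j'|)}{\kappa_j}\le1 .
\]

For $j\in J$ we have $T_j=x_jP_j+y_jQ_j$ with
\begin{equation}\label{PQ2}
x_j=\frac{\kappa_j+1}2,\quad y_j=\frac{\kappa_j-1}2,\qquad
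P_j,Q_j=\Big(\pm I,\ \frac{\vec u_j\cdot\s}{\kappa_j},\
\frac{\vec v_j\cdot\s}{\kappa_j}\Big),
\end{equation}
where the upper sign belongs to $P_j$. Both triples are convex
combinations of classical ones, with weights $|\vec u_j|/\kappa_j$ and
$|\vec v_j|/\kappa_j$. We expand as in (\ref{avg}) on the sites of
$J$. By (\ref{EO}), $E+O=K$ and $E-O=1$, so the triples (\ref{edge})
are $(\pm I,K\vec u_k\cdot\s/\kappa_k,K\vec v_k\cdot\s/\kappa_k)$. Now
(\ref{one}) gives $\|\B_f\|\le\max\{1,rK\}$.

For a lower bound we choose axes with $\vec u_j,\vec v_j$ in the
$xy$-plane and regard these vectors as complex numbers $u_j,v_j$. Any
signs $c_S=\pm1$ define a normalized polynomial
$\sum_{S\subseteq J}c_S\prod_{j\in S}\xi_{j2}
\prod_{j\in J\setminus S}\xi_{j1}$. On the state (\ref{ghz}) of the
particles in $J$ its expectation value is
\[
\sum_Sc_S\,{\rm Re}(e^{-i\phi}z_S),\qquad
z_S=\prod_{j\in S}v_j\prod_{j\in J\setminus S}u_j .
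\]
The best signs give $\sum_S|{\rm Re}(e^{-i\phi}z_S)|$, whose average
over $\phi$ is $\frac2\pi\sum_S|z_S|=\frac2\pi K$. Thus \emph{for
arbitrary packets and settings,}
\begin{equation}\label{gen}
\max\Big\{1,\frac2\pi K\Big\}\le V\le\max\{1,rK\}\le K ,
\end{equation}
\emph{and a GHZ state of the particles in $J$ comes within a factor
$\pi/2$ of $V$.}

Suppose that $\vec m_j\perp\vec m_j'$ and
$|\vec m_j|=|\vec m_j'|=\eta_j$ for all $j$. Then
$\kappa_j=\sqrt2\eta_j$ and $r=1/\sqrt2$. The MK operator on $J$ is
$\prod_{j\in J}\eta_j$ times the sharp one with all $s_j=1$. Its GHZ
eigenvalue is $2^{(|J|-1)/2}\prod_{j\in J}\eta_j=K/\sqrt2$, which
meets the upper bound. Hence \emph{for orthogonal observables with
visibilities $\eta_j$,}
\begin{equation}\label{orth}
V=\max\Big\{1,\ \frac1{\sqrt2}\prod_{j=1}^N\max(1,\sqrt2\,\eta_j)\Big\}.
\end{equation}
\emph{If all $\eta_j=\eta$, the statistics of every $N$-qubit state
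are local when}
\begin{equation}\label{thr}
\eta\le2^{-(N-1)/2N},
\end{equation}
\emph{and a GHZ state violates the MK inequality otherwise.} For $N=2$
and $N=3$ the threshold is $2^{-1/4}$ and $2^{-1/3}\approx0.7937$, in
line with \cite{pgq}. For the Pauli pair this settles their questions
about the state and the number of particles.

The local model extends to more settings. Let $A^{(1)},\dots,A^{(l)}$
be sharp spin observables, and let $\eta_0$ be the largest visibility
at which they are jointly measurable. For $\eta>\eta_0$ put
$\kappa=\eta/\eta_0$, and use the weights in (\ref{PQ2}) with the
tuples $P,Q=(\pm I,\eta_0A^{(1)},\dots,\eta_0A^{(l)})$. The tuple $-Q$
describes the same measurements as $P$ with reversed outcomes. In each
bracket of (\ref{avg}) an even number of sites have first entry $-I$,
so these signs cancel. The statistics are therefore a mixture of those
in which one party measures $\pm\kappa^N\eta_0A^{(i)}$ and all others
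measure jointly measurable sets. If $\kappa^N\eta_0\le1$ these are
valid measurements, and statistics with only one incompatible party
are local. So no $N$-qubit state is nonlocal for
$\eta\le\eta_0^{(N-1)/N}$. By (\ref{thr}) this is tight for the Pauli
pair.

As a relativistic example, take spherically symmetric packets. By
symmetry $\vec m=\eta\,\vec a$, where $\eta$ is the average over the
speed of
\[
\eta(\beta)=\int_0^1
\frac{\gamma^{-1}+(1-\gamma^{-1})t^2}{\sqrt{\gamma^{-2}+\beta^2t^2}}\,dt
=\frac{\gamma^2+(2\gamma+1)\,\beta^{-1}\,{\rm artanh}\,\beta}
{2\gamma(\gamma+1)} .
\]
The integrand is the cosine of the angle between $\vec a$ and
$D\vec a$, so $\eta(\beta)$ decreases from $1$ at rest to $\frac12$ as
$\beta\to1$. For identical packets and any settings,
$\kappa_j\le\sqrt2\eta$ and $rK\le\eta(\sqrt2\eta)^{N-1}$. Orthogonal
settings are thus optimal, and (\ref{thr}) is the exact condition
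under which no two-setting violation is possible. At $\gamma=13$ the
formula gives $\eta<1/\sqrt2$. For packets supported on
$\gamma\ge13$, no number of particles gives such a violation, in
contrast with (\ref{minimax}).

Finally we show that the MK inequality need not be optimal when the
observables are both unsharp and nonorthogonal. Take three spherically
symmetric packets and the settings
$(\tau_j\sin\delta_j,0,\cos\delta_j)$, $\tau_j=\pm1$, with
\[
\delta_j=10^{\,j-1}\epsilon,\qquad \eta_j=1-\delta_j^2/3,
\]
where $\epsilon$ is small. Consider a polynomial made only of full
correlations of a nonempty subset $G$ of the particles. By
(\ref{upper}) the squared norm of its operator is at most
\[
\prod_{j\in G}\eta_j^2\;\Lambda_G^2=1-\frac23\sum_{j\in G}\delta_j^2
+4\sum_{i<j\in G}\delta_i\delta_j+O(\epsilon^4),
\]
where $\Lambda_G$ is (\ref{Lam}) for the sites in $G$. The last sum is
at most $0.111\max_{j\in G}\delta_j^2$. So for small $\epsilon$ no
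state violates any such inequality.

Label the outcomes $+1,-1$ by $0,1$, and call $\tau$ constant if
$\tau_1=\tau_2=\tau_3$. In the spirit of Cabello's argument for the W
state \cite{cab}, consider
\begin{equation}\label{W}
\sum_{\tau\ \rm nonconstant}p(000|\tau)
-\sum_{\tau\ \rm constant}\big[p(000|\tau)-p(111|\tau)\big]\ge0 .
\end{equation}
This is a Bell inequality. For a deterministic strategy the settings
that give $000$ form a subcube of $\{\pm1\}^3$, possibly empty. It
contains at least as many nonconstant as constant points, unless it is
a single constant point $\tau$. In that case every outcome depends on
its setting, and $-\tau$ gives $111$.

Now take the W-type state
$C(\delta_1^{-1}\ket{100}+\delta_2^{-1}\ket{010}
+\delta_3^{-1}\ket{001})$, whose normalization constant $C$ is
proportional to $\epsilon$. Each unsharp measurement is the sharp one
followed by an outcome flip with probability $\delta_j^2/6$. The sharp
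amplitude of $000$ is $\frac C2\sum_j\tau_j+O(\epsilon^3)$. The sharp
outcome with a single $1$ at site $j$ has probability
$C^2\delta_j^{-2}+O(\epsilon^2)$. Those with two and three $1$'s have
probabilities $O(\epsilon^2)$ and $O(\epsilon^4)$. Hence
\[
p(000|\tau)=C^2\Big[\tfrac14\big(\textstyle\sum_j\tau_j\big)^2
+\tfrac12\Big]+O(\epsilon^4),\qquad p(111|\tau)=O(\epsilon^4).
\]
The left side of (\ref{W}) equals
$C^2(6\cdot\frac34-2\cdot\frac{11}4)+O(\epsilon^4)=-C^2+O(\epsilon^4)$,
which is negative for small $\epsilon$.

\section{Conclusions}

For any number of spin-$\frac12$ particles, any momenta and any fixed
pairs of spin observables, the largest violation of a Bell inequality
is the number $\Lambda$ in (\ref{Lam}). Marginal terms give no
advantage, and for noncommuting pairs only GHZ states attain it. The
proofs use only the Bloch vectors of the observables, so they apply to
any relativistic spin operator that is a Pauli component at each
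momentum.

Sharp momenta and wave packets behave differently. With sharp momenta
a violation survives at every finite speed. With packets and a
momentum-independent spin state it can disappear at a finite speed for
all $N$, and (\ref{orth}) gives its exact size for orthogonal
observables of equal visibility. For general unsharp pairs we have
determined $V$ only within a factor $\pi/2$. The example (\ref{W})
shows that an exact formula there must take account of inequalities
with marginal terms.

\end{document}
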